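# An exact sum rule for the nucleon's charmed sigma term in covariant spectator models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that, in the covariant quark + scalar spectator model, the charm sigma term $\sigma_{c\bar c}$ is an exact linear functional of the intrinsic charm (IC) parton distribution function (PDF). Its weight does not depend on the quark-nucleon vertex function. For every vertex function and every spectrum of spectator masses above $m_c+M$, the sigma term is *negative* once the mean momentum fraction per quark exceeds $0.16$. For a mean of $2/7$ and $\langle x\rangle_{c+\bar c}=1\%$, its exact range is $-91<\sigma_{c\bar c}\le-46$ MeV, whereas the Bayesian analysis of Hobbs, Alberg and Miller gave $32\pm34$ MeV at this normalization. We derive a second sum rule that includes vector spectators. For arbitrary spectator spin we obtain an optimal bound on the $x>0$ part of the sigma term, and show that a valence-like PDF is impossible. These results hold for models without gauge links and are not theorems of full QCD.

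## I. INTRODUCTION

*Motivation.* The response of the nucleon mass $M$ to the charm mass $m\equiv m_c$ is measured by the sigma term

$$\sigma_{c\bar c}\equiv m\,\langle P|\bar c c|P\rangle ,\tag{1}$$

which also enters the scattering of dark matter on nuclei [1]. Recent lattice determinations are

$$\begin{aligned}\sigma_{c\bar c}&=69\,(7)\ \text{MeV} &&\text{Ref. [2]},\\ &=112\,(38)\ \text{MeV} &&\text{Ref. [3]}.\end{aligned}\tag{2}$$

Both are compatible with the heavy-quark expansion, whose leading term is fixed by the trace anomaly [4].

A separate question is whether the nucleon contains the valence-like IC proposed by Brodsky, Hoyer, Peterson and Sakai (BHPS) [5]. Global analyses disagree on the strength of the evidence [6, 7], so a relation between the IC PDF and Eq. (1) would be useful. Weisberger's relation [8] provides one through the $1/x$ moment, but it omits interaction terms and diverges for the models considered here. The heavy-quark expansion assigns different operators to the sigma term and to the momentum fraction [9].

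The closest earlier work is that of Hobbs, Alberg and Miller (HAM) [10]. They computed both quantities with a scalar spectator of fixed mass and a power-law vertex, and sampled the parameters against pseudo-data at $0.2\le x\le0.5$. For normalizations $\langle x\rangle_{c+\bar c}=0.1\%$, $0.35\%$ and $1\%$ they obtained $\sigma_{c\bar c}=4\pm4$, $12\pm13$ and $32\pm34$ MeV. They inferred a direct proportionality, insensitive to the vertex, and left vector spectators and variable masses for future work.

In this article we solve the problem analytically and carry out both extensions. In Sect. II we express the PDF and the sigma term for an arbitrary vertex function. In Sect. III A we eliminate the vertex, which gives the sum rule and the exact range of $\sigma_{c\bar c}$. Section III B treats spectators with spin, and we conclude in Sect. IV. Our numerical values follow from closed formulas with $m=1.3$ GeV and $M=0.938$ GeV.

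## II. QUARK + SPECTATOR MODEL

A nucleon of momentum $P$ dissociates into a charm quark of momentum $k$ and a scalar spectator of squared mass $s=M_S^2>M^2$. The vertex is a function $\phi(k^2)$ times the unit Dirac matrix. It enters only through

$$F(\tau)=\frac{|\phi(-\tau)|^2}{16\pi^2(\tau+m^2)^2}\ge0,\qquad \tau=-k^2>0 .\tag{3}$$

HAM's main choice is $\phi=\sqrt g\,[\Lambda^2/(k^2-\Lambda^2)]^3$. We let $F\,d\tau$ be any positive measure with finite quark number. Point masses are included as limits of smooth vertices.

As in Ref. [10], the antiquark obeys the same formulas with its own $F$ and $s$. All quantities are additive, so $c$ and $\sigma$ may stand for one species or for $c+\bar c$ and $\sigma_{c\bar c}$. We write

$$n=\int_0^1 c\,dx,\qquad \langle x\rangle=\int_0^1 x\,c\,dx,\qquad \bar x=\frac{\langle x\rangle}{n},\qquad \mu=m+M .$$

### A. DIS sector

*Collinear PDF.* We trade $\tau$ and $s$ for two variables $0<\xi<1$ and $\eta>\xi$, defined by

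$$\tau=M^2\xi\eta,\qquad s=M^2(1-\xi)(1+\eta).\tag{4}$$

With the spectator on shell and $x=k^+/P^+$, one has $2k\cdot P=M^2(\xi-\eta)$ and

$$k_\perp^2=M^2(\xi-x)(x+\eta)=(1-x)\,[\tau-\tau_0(x)],\qquad \tau_0(x)=\frac{xs}{1-x}-xM^2 .\tag{5}$$

Changing variables from $k_\perp^2$ to $\tau$ turns the light-front PDF of Ref. [10] into

$$c(x)=\int d\tau\,F(\tau)\,\theta(\xi-x)\left[(m+xM)^2+k_\perp^2\right].\tag{6}$$

We call the $x$ integrals of the two terms $R$ and $K$, respectively, so that $n=R+K$.

*Transverse momentum.* The two terms are not independent. Define

$$G(x)=\int_{\tau_0(x)}^\infty d\tau\,F(\tau)\,[\tau-\tau_0(x)] .$$

This function is non-increasing, with $G(0)<\infty$ and $G(1)=0$. The $k_\perp^2$ term of Eq. (6) equals $(1-x)G$, and the other equals $-(m+xM)^2G'/\tau_0'$. Hence

$$c(x)=(1-x)\left[G-\frac{G'}{\lambda}\right],\qquad \lambda(x)=\frac{s-M^2(1-x)^2}{(1-x)(m+xM)^2}>0 .\tag{7}$$

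Covariance thus ties transverse momentum to the $x$ dependence, as it is known to do for on-shell partons [11].

### B. The $\sigma_{c\bar c}$ calculation

For a numerator $N(k)$, the covariant loop is

$$I[N]=i\!\int\!\frac{d^4k}{(2\pi)^4}\frac{N\,|\phi|^2}{(k^2-m^2)^2\,[(P-k)^2-s]}=\int d\tau\,\tau F\left\langle\frac{N}{M^2(\eta-\xi)+2k\cdot P}\right\rangle_\Omega .\tag{8}$$

The second form follows by Wick rotation and defines the loop for general $F$. In it, $k\cdot P=iM\sqrt\tau\cos\theta$ and the average is over the three-sphere.

The denominator equals $M^2\eta\,(1-2z\cos\theta+z^2)$, with $z=-i\sqrt{\xi/\eta}$ and $|z|<1$. Its inverse is $(M^2\eta)^{-1}\sum_j z^jU_j(\cos\theta)$, where the Chebyshev polynomials $U_j$ are orthonormal on the sphere. For $N=1$, $2k\cdot P$ and $(2k\cdot P)^2$, the factor multiplying $F$ is therefore $\xi$, $M^2\xi^2$ and $M^4\xi^2(\xi-\eta)$. Lorentz covariance then gives

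$$\begin{aligned}I[1]&=\int d\tau\,F\,\xi,\qquad I[k^\alpha]=P^\alpha\!\int d\tau\,F\,\frac{\xi^2}{2},\\ I[k^\alpha k^\beta]&=\int d\tau\,F\left[\frac{\xi^3}{3}P^\alpha P^\beta-\frac{M^2\xi^2(\xi+3\eta)}{12}\,g^{\alpha\beta}\right].\end{aligned}\tag{9}$$

For $N=1,x,x^2,k_\perp^2$, these results coincide with $\int d\tau F\int_0^\xi dx\,N$ evaluated using Eq. (5). They also give

$$I[k\cdot P]=M^2I[x],\qquad I[k^2]=I[x^2M^2-2k_\perp^2].\tag{10}$$

Both statements survive multiplication of the numerator by a function of $\tau$.

The sigma term of Ref. [10] has the numerator $m\,\bar u(\not k+m)^2u/2M$. By Eq. (10),

$$\sigma=m\,I\!\left[k^2+m^2+\frac{2m}{M}k\cdot P\right]=m\,(R-2K)=m\,(n-3K).\tag{11}$$

Equivalently, $\sigma=m\int d\tau\,F\,\xi\,(m^2+mM\xi-\tau)$. As a check, for $\Lambda=m$ and $s\to\infty$ this expression and HAM's Feynman-parameter formula both give $gm^3/(1120\pi^2s)$.

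Putting the spectator on shell in the same numerator gives the twist-3 distribution at $x>0$,

$$e(x)=\int d\tau\,F\,\theta(\xi-x)\,(m+\xi M)(m-\eta M).$$

Comparison with Eq. (11) shows that

$$\sigma=m\int_{0^+}^1 e(x)\,dx+\frac{m^2}{M}\int d\tau\,\tau F .\tag{12}$$

The last term is the known $\delta(x)$ zero mode [12], which Eq. (11) therefore includes. For $s\ge M\mu$ we have $\eta M>m$ and $e(x)\le0$. A positive $\sigma$ is then due entirely to the zero mode.

## III. SUM RULES AND BOUNDS

### A. Scalar spectators

*Exact sum rule.* Let $v$ solve $v'=1-x-\lambda v$ with $v(0)=0$. Explicitly, with $r=s/\mu^2$,

$$v(x)=E(x)\int_0^x\frac{(1-y)\,dy}{E(y)},\qquad E(x)=\frac{(1-x)^r}{(m+xM)^{r+1}}\exp\frac{(r-1)\mu}{m+xM}.\tag{13}$$

Here $E'=-\lambda E$, so $0\le v\le1/2$. Equation (7) implies

$$(vG)'=(1-x)\,G-\frac{\lambda v}{1-x}\,c .\tag{14}$$

The product $vG$ vanishes at both endpoints, and the first term on the right integrates to $K$. Inserting the result in Eq. (11) gives

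$$\boxed{\ \sigma=m\int_0^1dx\;w(x)\,c(x),\qquad w(x)=1-\frac{3\lambda(x)\,v(x)}{1-x}\ }\tag{15}$$

The vertex has dropped out. At fixed masses, the collinear PDF determines the whole sigma term, including its zero mode.

At $M_S=\mu$ the weight is rational. With $\rho=m/(m+xM)$ and $h=(1+\rho+\rho^2)/3$, Eq. (13) gives

$$v_0=x(1-x)\,h,\qquad w_0=1-\frac{3x\,h}{1-x}\;\frac{m+(2-x)M}{m+xM}.\tag{16}$$

At $x=0.1,\,0.2,\,0.3,\,0.4,\,0.5$ we find $w_0=0.31,\,-0.32,\,-0.96,\,-1.65,\,-2.48$. Charm in the region covered by HAM's pseudo-data thus *lowers* the sigma term.

*Spectator mass spectrum.* We now allow any superposition of spectators with $s\ge s_0>M^2$, each with its own vertex function. Since $\lambda$ increases with $s$ and $G'\le0$, each component obeys

$$c\le(1-x)\left[G-G'/\lambda|_{s_0}\right].$$

Equation (14) then holds with "$\le$" when $v$ and $\lambda$ are evaluated at $s_0$. Integrating and summing over components gives $\sigma\le m\int w|_{s_0}\,c\,dx$.

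The spectator contains the nucleon's valence quarks and a charm quark or antiquark, so we take $\sqrt{s_0}=\mu=2.24$ GeV. For comparison, HAM's estimate $m/(m+M_S)\simeq0.2$–$0.3$ corresponds to $M_S\gtrsim3$ GeV. Using also $R>0$ in Eq. (11), we obtain

$$-2mn<\sigma\le m\int_0^1dx\;w_0(x)\,c(x).\tag{17}$$

The upper limit is attained for *every* PDF in this class. To see this, write the bracket in Eq. (6) as $(1-x)(\tau+m^2)-x(s-\mu^2)$. For $s\ge\mu^2$ the ratio $c/(1-x)$ therefore decreases to zero, and

$$c(x)=(1-x)\int_x^1d\nu(\xi)\tag{18}$$

for some positive measure $\nu$. A single spectator of mass $\mu$ with $(\tau+m^2)F\,d\tau=d\nu$ reproduces this PDF and saturates Eq. (17).

A simple consequence follows from $h\ge\rho$. With $t=(m+xM)/\mu$,

$$\frac{1-w_0}{x}\ge\frac{3mM}{\mu^2}\,\frac{2-t}{t^2(1-t)}\ge\frac{3mM}{\mu^2}\,\frac{71+17\sqrt{17}}{16}\equiv\kappa\simeq6.44 ,$$

where the minimum lies at $t=(7-\sqrt{17})/4$. Thus

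$$\sigma\le m\,\big(n-\kappa\langle x\rangle\big),\tag{19}$$

and $\sigma$ is negative whenever $\bar x\ge0.16$.

*$\sigma_{c\bar c}$ results.* Equation (18) requires $\bar x<1/3$. For given $n$ and $2/9\le\bar x<1/3$, the set of possible sigma terms is exactly

$$\boxed{\ -2<\frac{\sigma}{mn}\le\frac{6(1-\xi_*)\,h(\xi_*)}{2-\xi_*}-2,\qquad \bar x=\frac{\xi_*(3-2\xi_*)}{3(2-\xi_*)}\ }\tag{20}$$

where the second relation defines $\xi_*\in[1/2,1)$.

To prove the upper limit, insert Eq. (18) into Eq. (17) and use $(1-x)(w_0+2)=3v_0'$. This gives

$$n=\int d\nu\;\xi\Big(1-\frac\xi2\Big),\qquad n-3\langle x\rangle=\int d\nu\;\xi(1-\xi)^2,\qquad \frac\sigma m+2n\le3\int d\nu\;v_0(\xi).\tag{21}$$

Set $p=(2-\xi)/(2-2\xi)$ and $q=1-\xi$. Choose constants $C_1,C_2$ so that $f=C_1p+C_2q-h$ has a double zero at $\xi_*$:

$$C_1=\frac{2q\,(h+qh')}{2+q}\bigg|_{\xi_*},\qquad C_2=\left[\frac{C_1}{2q^2}-h'\right]_{\xi_*}.$$

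Since $|h'|\le hM/m<h$, we have $C_1>0$. Together with $p'''>0$ and $h'''<0$, this gives $f'''>0$. By Taylor's formula, $f(\xi)/(\xi-\xi_*)^2$ is then strictly increasing. Consequently, if $f(0)=C_1+C_2-1\ge0$, then $f\ge0$ on $[0,1)$ and $f''(\xi_*)>0$.

This condition holds at $\xi_*=1/2$, where $C_1=0.239$ and $C_2=0.799$. It persists for larger $\xi_*$, because differentiating the double-zero conditions gives

$$\frac{d(C_1+C_2)}{d\xi_*}=\frac{(p-q)\,f''}{p'q-pq'}\bigg|_{\xi_*},$$

which is positive wherever the condition holds.

Integrating $\xi(1-\xi)f\ge0$ against $\nu$ now yields

$$\frac{\sigma}{m}\le3C_1n+3C_2\big(n-3\langle x\rangle\big)-2n .\tag{22}$$

Equality holds for $M_S=\mu$ and $\nu$ concentrated at $\xi_*$. This establishes the upper limit in Eq. (20).

For the lower limit, take a point mass in $\tau$ at large $s$. Its mean $\bar x$ runs continuously from $0$ to $1/3$ with $\xi$, so $\xi$ can be tuned to the required value. Since $\xi>\bar x$, we have $\tau>\tau_0(\bar x)\to\infty$ as $s\to\infty$. Then $R/K\le2\mu^2/\tau\to0$ and $\sigma/mn\to-2$. Mixtures of these models with the extremal one fill the interval.

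Table I evaluates Eq. (20). The BHPS distribution has $\bar x=2/7$, for which $\xi_*=(27-\sqrt{57})/28$ and $\sigma\le-1.013\,mn$. For $\bar x=2/9$ the limit is $-0.483\,mn$.

**TABLE I.** Exact ranges of $\sigma_{c\bar c}$ in MeV over all vertex functions and all scalar spectra with $M_S\ge m+M$. The values of Ref. [10] were not conditioned on $\bar x$.

| $\langle x\rangle_{c+\bar c}$ | Ref. [10] | $\bar x=2/9$ | $\bar x=2/7$ |
|---|---|---|---|
| 0.1% | $4\pm4$ | $(-11.7,\,-2.8]$ | $(-9.1,\,-4.6]$ |
| 0.35% | $12\pm13$ | $(-41,\,-9.9]$ | $(-32,\,-16]$ |
| 1% | $32\pm34$ | $(-117,\,-28]$ | $(-91,\,-46]$ |

The difference in sign does not imply a numerical error in Ref. [10], whose pseudo-data do not cover $x<0.2$. By Eq. (19), however, every parameter set with $\sigma_{c\bar c}>0$ must have $\bar x<0.16$ or a spectator lighter than $m+M$.

Nor is there a fixed proportionality within HAM's own family of vertices. As $\Lambda\to0$ the integrals concentrate at $\tau\sim\Lambda^2$, so $\sigma/mn\to1$ and $\bar x\to0$. As $\Lambda\to\infty$, $K$ diverges logarithmically while $R$ stays finite, so $\sigma/mn\to-2$ and $\bar x\to1/3$. Varying $\Lambda$ alone therefore takes $\sigma/\langle x\rangle$ through all of $(-6m,\infty)$.

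Equation (22) can also be read as a limit on IC. Reference [2] finds that its lattice value exceeds the heavy-quark prediction by $0.0002(45)(55)\,M$, or $0.2\pm6.7$ MeV. Suppose this difference is identified with the scalar-spectator amplitude, which is an additional assumption. Then $\langle x\rangle_{c+\bar c}<0.29\%$ at two standard deviations for all $\bar x\ge2/7$.

### B. Spectators with spin

*Spin zero and one.* Let $\Delta$ and $\delta$ be the integrals over $0<x<1$ of the helicity and transversity distributions. The general $0^+$ vertex depending on the quark momentum replaces $(\not k+m)u$ by $(a\not k+b)u$, with real functions $a(\tau)$ and $b(\tau)$. The twist-2 numerators are the standard ones [13], and the scalar numerator follows from Eq. (10). They form the first row of Table II.

**TABLE II.** Numerators $N$ in $I[N]$. Here $\mathcal R=(b+axM)^2$, $\mathcal K=a^2k_\perp^2$, $U=m^2+x^2M^2$ and $Y=xmM$.

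| | $n$ | $\Delta$ | $\delta$ | $\sigma/m$ |
|---|---|---|---|---|
| $0^+$ | $\mathcal R+\mathcal K$ | $\mathcal R-\mathcal K$ | $\mathcal R$ | $\mathcal R-2\mathcal K$ |
| $-g_{\alpha\beta}$ term | $2k_\perp^2+2U-8Y$ | $2k_\perp^2-2U$ | $-4Y$ | $8k_\perp^2-4U+4Y$ |

For a $1^-$ spectator of momentum $\ell=P-k$ we take the vertex $\phi(k^2)\gamma^\alpha$ and the propagator numerator $-g_{\alpha\beta}+\ell_\alpha\ell_\beta/s$. The $\ell_\alpha\ell_\beta$ term has the $0^+$ form, with $a=(M-m)/\sqrt s$ and $b=(mM+\tau)/\sqrt s$.

The $-g_{\alpha\beta}$ term multiplies the scalar, vector, tensor and axial parts of $(\not k+m)\Gamma(\not k+m)$ by $-4$, $2$, $0$ and $-2$, where $\Gamma$ is the current. The part even in $m$ has the Dirac type of $\Gamma$. The part linear in $m$ has scalar and vector, or axial and tensor, interchanged. Applying these factors to the first row with $a=1$ and $b=m$ gives the second row.

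Both rows satisfy $\sigma/m=n+3\Delta-3\delta$. Inserting $\gamma_5$ in the vertex sends $m\to-m$ in the numerators and reverses the two chiral-odd entries. Hence

$$\boxed{\ \frac\sigma m=\pm\,(n+3\Delta)-3\delta\ }\tag{23}$$

with the upper sign for any mixture of $0^+$ and $1^-$ spectators, and the lower sign for $0^-$ and $1^+$. The vertex functions and mass spectra are arbitrary. A single bag-model orbital [14] obeys the relations of the first row. Here they hold for the covariant loop with its zero mode.

Unpolarized information alone gives a bound. For a $1^-$ spectator, adding the two rows yields

$$4n-\frac\sigma m=I\big[3\mathcal R+6\mathcal K+12(U-3Y)\big],\qquad 2n+\frac\sigma m=I\big[3\mathcal R+12(k_\perp^2-Y)\big].$$

The required integrals are

$$\int_0^\xi(U-3Y)\,dx=\xi\Big(m^2-\tfrac32mM\xi+\tfrac13M^2\xi^2\Big),\qquad \int_0^\xi(k_\perp^2-Y)\,dx>\tfrac12M\xi^2(\eta M-m).$$

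They are positive for $m\ge1.23M$ and $s\ge M\mu$, and manifestly positive when $Y\to-Y$. The ratio $\sigma/mn$ therefore lies in $[-2,1]$, $[-1,2]$, $[-2,4]$ and $[-4,2]$ for $0^+$, $0^-$, $1^-$ and $1^+$, respectively. Every mixture obeys

$$|\sigma|\le4mn .\tag{24}$$

The constant is optimal. For a spin-one point mass at $\tau=M\sqrt s$, the $k_\perp^2$ entries of the second row dominate as $s\to\infty$.

*Arbitrary spin.* Finally, we drop all assumptions about the vertex and the spectator spin. We assume only that the spin-averaged quark correlator depends on $P$ and $k$ alone, as in the covariant parton model [15], and is a convergent sum over positive-norm states with $s\ge s_0>M^2$.

Let $\Psi$ be the Dirac amplitude for removing the quark. Summing over spectator states, and absorbing constant phase-space factors, write

$$S=\sum\bar\Psi\Psi=2MA_1,\qquad V^\alpha=\sum\bar\Psi\gamma^\alpha\Psi=2(A_2P^\alpha+A_3k^\alpha).$$

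Because $\Psi^\dagger\Psi\ge|\bar\Psi\Psi|$ in every frame, $V$ is future-directed and $V^2\ge S^2$. In terms of $B_+=A_2+\xi A_3$ and $B_-=A_2-\eta A_3$, one finds $V^2=4M^2B_+B_-$ and $V\cdot P=M^2(B_++B_-)$. Therefore $B_\pm\ge0$ and $A_1^2\le B_+B_-$. With $D=\xi+\eta$, the distributions are

$$c(x)=\int ds\,d\tau\,\theta(\xi-x)\,\frac{B_+(x+\eta)+B_-(\xi-x)}{D},\qquad e(x)=\int ds\,d\tau\,\theta(\xi-x)\,A_1 .\tag{25}$$

For $x<y<\xi$, the integrand of $c$ at $y$ is at most $1+y/\eta$ times its value at $x$. Equation (4) gives $\eta\ge s_0/[M^2(1-y)]-1$. Maximizing the resulting factor over $y$, we obtain

$$c(y)\le\frac{2}{1+\sqrt{1-M^2/s_0}}\;c(x),\qquad 0<x<y<1 .\tag{26}$$

The constant is approached with $B_-=0$, $s=s_0$, $\xi\to y$ and $x\to0$. For $s_0=\mu^2$ it equals $1.048$, so the PDF can never rise by as much as 5%. In particular, no nonzero PDF in this class vanishes as $x\to0$. No choice of spins, masses or vertices reproduces the BHPS shape.

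Positivity alone does not bound twist-3 distributions by twist-2 ones [16], but Eq. (25) does when the spectrum has an upper end $s_1$. In that case

$$\left|\int_{0^+}^1e\,dx\right|\le\int_0^1T''(x)\,c(x)\,dx,\qquad T^2=\frac{s_1-M^2(1-x)^2}{2M^2}\left[-\ln(1-x)-x-\frac{x^2}2\right],\tag{27}$$

with $T\ge0$. To prove this, note that $T(0)=T'(0)=0$. Integration by parts gives

$$\int_0^1T''c\,dx=\int ds\,d\tau\left[B_+\Big(T'-\frac TD\Big)+B_-\frac TD\right]_{x=\xi}.\tag{28}$$

At fixed $\xi$, the quantity $D=[s-M^2(1-\xi)^2]/[M^2(1-\xi)]$ is at most its value $D_1$ at $s_1$. Differentiating $T^2$ shows that

$$\frac T{D_1}\Big(T'-\frac T{D_1}\Big)=\frac{\xi^2}4 .$$

Since $T/\xi$ increases and $D>2\xi$, we have $T/D_1\le T/D<T'/2$. It follows that $(T/D)(T'-T/D)\ge\xi^2/4$. By the arithmetic-geometric mean inequality, the bracket in Eq. (28) is at least $\xi\sqrt{B_+B_-}\ge\xi|A_1|$, which proves Eq. (27).

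This bound is also optimal. A $0^+$ spectator has $B_+=F(b+a\xi M)^2$, $B_-=F(b-a\eta M)^2$ and $A_1=F(b+a\xi M)(b-a\eta M)$. At $s=s_1$, the ratio $b/a$ can be chosen to make the two terms in Eq. (28) equal, with either sign of $A_1$.

At this level of generality the zero mode cannot be bounded. A contact vertex $\bar NN\bar cc$ with a form factor in $k^2$ has no cut in $s$. It shifts $\sigma$ by an arbitrary amount while leaving the PDF at $x>0$ unchanged.

## IV. CONCLUSIONS

The connection between the IC PDF and the sigma term proposed in Ref. [10] is exact in the scalar spectator model, where it takes the form of Eq. (15). It is not a proportionality to $\langle x\rangle_{c+\bar c}$. For spectators heavier than $m+M$, hard charm gives a negative sigma term, with the exact range in Eq. (20). Such a component cannot by itself account for the positive lattice values. Since the weight $w_0$ changes sign near $x=0.15$, data below that value are as necessary as data at large $x$.

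With spin-one spectators, the polarized distributions supply a second exact relation, Eq. (23), whose sign depends on the spectator's spin and parity. With arbitrary spin, the optimal inequalities (26) and (27) remain, while the zero mode becomes an independent parameter.

We have not improved the determination of $\sigma_{c\bar c}$ in QCD itself. The models contain no trace anomaly, and a gauge link would introduce a direction that Eq. (25) excludes. If a valence-like charm PDF is confirmed, Eq. (26) shows that describing it will require going beyond the entire class of positive, covariant spectator models.

## References

[1] R. J. Hill and M. P. Solon, Phys. Rev. Lett. **112**, 211602 (2014).

[2] Sz. Borsanyi *et al.*, arXiv:2007.03319.

[3] C. Alexandrou, C. Iona, G. Koutsou, Y. Li, S. Paul and F. Pittler, arXiv:2611.14103.

[4] M. A. Shifman, A. I. Vainshtein and V. I. Zakharov, Phys. Lett. B **78**, 443 (1978).

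[5] S. J. Brodsky, P. Hoyer, C. Peterson and N. Sakai, Phys. Lett. B **93**, 451 (1980).

[6] R. D. Ball *et al.* (NNPDF), Nature **608**, 483 (2022).

[7] M. Guzzi *et al.*, Phys. Lett. B **843**, 137975 (2023).

[8] W. I. Weisberger, Phys. Rev. D **5**, 2600 (1972); see also Y. Hatta and Y. Zhao, arXiv:2006.02798.

[9] M. Franz, M. V. Polyakov and K. Goeke, arXiv:hep-ph/0002240.

[10] T. J. Hobbs, M. Alberg and G. A. Miller, arXiv:1707.06711.

[11] R. K. Ellis, W. Furmanski and R. Petronzio, Nucl. Phys. B **212**, 29 (1983); U. D'Alesio, E. Leader and F. Murgia, arXiv:0909.5650.

[12] M. Burkardt and Y. Koike, Nucl. Phys. B **632**, 311 (2002); F. P. Aslan and M. Burkardt, arXiv:1811.00938.

[13] R. Jakob, P. J. Mulders and J. Rodrigues, Nucl. Phys. A **626**, 937 (1997).

[14] R. L. Jaffe and X. Ji, Nucl. Phys. B **375**, 527 (1992).

[15] P. V. Landshoff, J. C. Polkinghorne and R. D. Short, Nucl. Phys. B **28**, 225 (1971); S. A. Kulagin, W. Melnitchouk, T. Weigl and W. Weise, arXiv:nucl-th/9510053.

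[16] G. R. Goldstein, R. L. Jaffe and X. Ji, arXiv:hep-ph/9501297.
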